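\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}}
\def\dbF{{\mathbb F}} \def\dbK{{\mathbb K}}
\def\gam{\gamma} \def\lam{\lambda} \def\sig{\sigma} \def\Del{\Delta}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Diophantine inequalities in function fields]{A short proof of the
Spencer--Wooley theorem on diophantine inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spencer and Wooley proved that a polynomial of degree $d$ over
$\dbF_q((1/t))$, with no constant term and more than $d^2$ variables, takes
small values at small non-zero points of $\dbF_q[t]^s$. We give a short,
self-contained proof of this theorem and of its extension to systems over
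strongly $C_i$ fields of constants. A single exchange argument replaces the
theorems of Lang and Nagata. It also gives the sharper bound for polynomials of
unequal degrees without assuming the existence of normic forms.
\end{abstract}
\maketitle

\section{Introduction}
Schmidt \cite{Sch1980} showed that a real form of odd degree in enough variables
comes arbitrarily close to zero at non-zero integer points. How many variables
are needed is poorly understood. Over function fields the picture is much
clearer: Spencer and Wooley \cite{SW} proved that $d^2+1$ variables suffice in
every degree $d$, and they found the best exponent in the bound for the least
solution. The object of this note is to reach their theorem, and its extension
to other fields of constants, by a shorter route.

Our notation follows \cite{SW}. Fix a field $k$ and a real number $\gam>1$, and
put $\dbK_\infty=k((1/t))$. The {\it magnitude} $\langle\alpha\rangle$ of a
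non-zero series $\alpha\in\dbK_\infty$ is $\gam^\mu$, where $t^\mu$ is the highest
power of $t$ occurring in it, and $\langle 0\rangle=0$. The magnitude of a vector
is the largest magnitude of a coordinate. A {\it Chevalley polynomial} is one
without constant term, and a {\it form} is a homogeneous polynomial.

The following is \cite[Theorem 1.1]{SW}, with the hypothesis
$\eps\le\gam^{-d}H$ relaxed to $\eps\le H$. It is a special case of Theorem
\ref{general} below.

\begin{theorem}\label{finite}
Take $k=\dbF_q$. Let $F\in\dbK_\infty[x_1,\ldots,x_s]$ be a Chevalley polynomial
of degree $d\ge1$ with coefficients of magnitude at most $H$. If $s>d^2$ and
$0<\eps\le H$, then some $\bfx\in\dbF_q[t]^s$ satisfies
$$\langle F(\bfx)\rangle<\eps\quad\text{and}\quad
0<\langle\bfx\rangle\le(H/\eps)^{d/(s-d^2)}.$$
\end{theorem}

Spencer and Wooley deduce this from a theorem on systems over $C_i^*$-fields
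\cite[Theorem 3.1]{SW}. They compare coefficients of powers of $t$, in the manner
of Tsen \cite{Tse1933} and Lang \cite{Lan1952}, to obtain a system of equations
over $k$, and they solve that system by quoting a theorem of Nagata
\cite{Nag1957}. The substance of the proof lies in the quoted theorem. Its usual
proof (see \cite[Theorem 3.4]{Gre1969} for the case of forms) constructs normic
forms of large degree, builds from one of them a tower of polynomials by
repeated substitution, and compares the growth of their degrees with a
recurrence involving integer parts. To take advantage of unequal degrees,
Spencer and Wooley quote a second theorem, due to Lang, which requires normic
forms of order $i$ in every degree.

We keep the comparison of coefficients, but use neither theorem. Instead we take
a {\it shortest} list of polynomials that vanish together only at the origin,
subject to one inequality on their degrees. An insoluble system would allow us
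to shorten any such list in which many degrees are close together, and a
contradiction follows at once. There is no tower and no recurrence, and unequal
degrees need no separate treatment. The passage to inequalities is then a
one-line count, because the degree of the solution can be read off from the
desired bound. For Theorem \ref{finite} itself, no $C_i$-theory is needed: its
whole proof consists of Lemma \ref{chevalley} and that count.

We prove \cite[Theorem 3.1]{SW} in a stronger form for all $C_i^*$-fields. A
supplementary clause of that theorem concerns forms over fields assumed only to
be $C_i$. We prove this clause when the degrees of the forms are equal, or more
generally divide the degree bound $d$, but not for arbitrary degrees. As
explained in section 4, the theorem of Nagata on which \cite{SW} relies does not
appear to cover that case either.

\section{Systems over quasi-algebraically closed fields}
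Call a list of polynomials in $k[y_1,\ldots,y_n]$ {\it anisotropic} if its set of
common zeros in $k^n$ is exactly $\{{\mathbf 0}\}$. Let $i$ be a non-negative
integer. The field $k$ is $C_i^*$ (or {\it strongly} $C_i$) if every single
anisotropic polynomial of positive degree $d$ has at most $d^i$ variables. It is
$C_i$ if this is true of every anisotropic form.

For finite fields we need only Chevalley's theorem \cite{Che1936}. We include
the familiar proof, in the version of Ax \cite{Ax1964}.

\begin{lemma}\label{chevalley}
Let $g_1,\ldots,g_m\in\dbF_q[y_1,\ldots,y_n]$ be an anisotropic list, with
$\deg g_j\le d_j$ for positive integers $d_j$. Then $n\le d_1+\ldots+d_m$.
\end{lemma}

\begin{proof}
The polynomial $P=\prod_j(1-g_j^{q-1})$ takes the value $1$ at the origin and $0$
elsewhere, so its sum over $\dbF_q^n$ is $1$. If $n>\sum_jd_j$, then in each
monomial of $P$ some variable has exponent $e<q-1$. But $\sum_{a\in\dbF_q}a^e=0$
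for $0\le e<q-1$. Each monomial therefore sums to $0$, a contradiction.
\end{proof}

We now obtain the same bound, with $i$th powers, over every $C_i^*$-field. The
only result that we quote is the affine dimension theorem: over an algebraically
closed field, each component of the zero set of $m$ polynomials in $n$ variables
has dimension at least $n-m$ (apply \cite[Proposition I.7.1]{Har1977}
repeatedly). As in the classical proofs, its sole purpose is to dispose of
algebraically closed fields.

\begin{lemma}\label{exchange}
Let $k$ be a $C_i^*$-field, and let $g_1,\ldots,g_m\in k[y_1,\ldots,y_n]$ be an
anisotropic list, with $\deg g_j\le d_j$ for positive integers $d_j$. Then
$$n\le d_1^i+\ldots+d_m^i.$$
It suffices that $k$ be $C_i$ if the $g_j$ are forms of one degree
$d=d_1=\ldots=d_m$.
\end{lemma}

\begin{proof}
Suppose that $n>\sum_jd_j^i$. Then $n>m$, and by continuity there are real
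numbers $\sig>i$ and $\lam>1$ with $\sum_j(\lam d_j)^\sig\le n$. Let $N$ be large;
implied constants will not depend on $N$. Among the anisotropic lists of
non-zero polynomials $f_1,\ldots,f_M\in k[z_1,\ldots,z_N]$ for which
\begin{equation}\label{budget}
(\deg f_1)^\sig+\ldots+(\deg f_M)^\sig\le N,
\end{equation}
choose a shortest. Such lists exist, since $z_1,\ldots,z_N$ is one.

No interval $[w,\lam w]$ contains the degrees of $n$ members of this list. For if
it contained those of $f_1,\ldots,f_n$, we could exchange these for the $m$
polynomials $g_j(f_1,\ldots,f_n)$, discarding any that are zero. The new
polynomials vanish together exactly where the old ones do, so the list stays
anisotropic. They contribute at most $\sum_j(\lam wd_j)^\sig\le nw^\sig$ to
\eqref{budget}, and the old ones contributed at least $nw^\sig$. As $m<n$, this
contradicts minimality. All the degrees lie in $[1,N^{1/\sig}]$, which is covered
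by $O(\log N)$ such intervals. Hence $M=O(\log N)$.

Since $n>m$, the dimension theorem shows that $k$ is not algebraically closed.
Homogenising a non-constant polynomial with no root in $k$ gives an anisotropic
form $\phi(u,v)$, of degree $c$, say. Group the members of our list in pairs,
adjoining $0$ if necessary, and replace each pair $f,f'$ by $\phi(f,f')$. After
$\lceil\log_2M\rceil$ rounds there remains one anisotropic polynomial in $N$
variables, of degree at most
$$c^{\lceil\log_2M\rceil}N^{1/\sig}\le N^{1/\sig}(\log N)^{O(1)}.$$
Since $\sig>i$, the $i$th power of this degree is less than $N$ when $N$ is
large. Thus $k$ is not $C_i^*$, a contradiction.

For the last assertion, admit only lists of forms whose degrees are powers of
$d$, and make the exchange with $\lam=1$. There are $O(\log N)$ possible degrees,
each occurring fewer than $n$ times, so again $M=O(\log N)$. Before pairing,
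raise each $f_l$ to a power so that all have the largest degree present. The
final polynomial is then a form, and so $k$ is not $C_i$.
\end{proof}

Substituting one anisotropic system into another is the basic device of Artin,
Lang and Nagata, and the condition \eqref{budget} is modelled on Kraft's
inequality for prefix codes. The contribution here is the use of a shortest
list. Nagata's theorem gives $n\le m\max_jd_j^i$, and the argument of
\cite[Theorem 4]{Lan1952} gives the bound of Lemma \ref{exchange} when $k$ has
normic forms of order $i$ in every degree (see \cite[Lemma 2.2]{SW}). We have not
seen that bound recorded for $C_i^*$-fields without this hypothesis.

\section{Solving inequalities by counting coefficients}
Given positive integers $d_1,\ldots,d_r$, write $D_l=d_1^l+\ldots+d_r^l$.

\begin{theorem}\label{general}
Let $k$ be a $C_i^*$-field. For $1\le j\le r$, let
$F_j\in\dbK_\infty[x_1,\ldots,x_s]$ be a Chevalley polynomial of degree $d_j\ge1$
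with coefficients of magnitude at most $H$. If $s>D_{i+1}$ and $0<\eps\le H$,
then some $\bfx\in k[t]^s$ satisfies
$$\langle F_j(\bfx)\rangle<\eps\quad(1\le j\le r)\quad\text{and}\quad
0<\langle\bfx\rangle\le(H/\eps)^{D_i/(s-D_{i+1})}.$$
It suffices that $k$ be $C_i$ if the $F_j$ are forms of one degree.
\end{theorem}

\begin{proof}
Put $L=\log_\gam(H/\eps)\ge0$, and let $B$ be the integer part of
$D_iL/(s-D_{i+1})$. Every non-zero $\bfx\in k[t]^s$ with coordinates of degree at
most $B$ has the required size. Regard the $s(B+1)$ coefficients of such an
$\bfx$ as unknowns $\bfy$.

The coefficient of $t^\mu$ in $F_j(\bfx)$ is a Chevalley polynomial in $\bfy$ over
$k$, of degree at most $d_j$. If $F_j$ is a form, it is zero or a form of degree
$d_j$. It is zero when $\gam^\mu>H\gam^{d_jB}$. Hence
$\langle F_j(\bfx)\rangle<\eps$ as soon as the coefficients with
$$\eps\le\gam^\mu\le H\gam^{d_jB}$$
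vanish, and there are at most $L+d_jB+1\le L+d_j(B+1)$ of these. By the choice of
$B$,
\begin{equation}\label{count}
\sum_{j=1}^r\bigl(L+d_j(B+1)\bigr)d_j^i=D_iL+D_{i+1}(B+1)<s(B+1).
\end{equation}
By Lemma \ref{exchange}, or by Lemma \ref{chevalley} when $k=\dbF_q$ and $i=1$,
these coefficients do not form an anisotropic list. They vanish at the origin,
so they have another common zero $\bfy$, and this supplies $\bfx$.
\end{proof}

Theorem \ref{finite} is the case $k=\dbF_q$ and $r=i=1$. To recover
\cite[Theorem 3.1]{SW}, suppose that every $d_j$ is at most $d$, and put
$\Del=d_1+\ldots+d_r$. Then $D_i\le rd^i$ and $D_{i+1}\le\Del d^i$. Thus for
$s>\Del d^i$ we obtain a solution with
\begin{equation}\label{SWbound}
0<\langle\bfx\rangle\le(H/\eps)^{rd^i/(s-\Del d^i)},
\end{equation}
which is their bound. The sharper exponent of Theorem \ref{general} appears in a
remark following their proof, under the additional assumption that normic forms
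of order $i$ exist in every degree.

\section{Forms of unequal degrees}
Suppose finally that $k$ is only $C_i$, that the $F_j$ are forms, and that
$s>\Del d^i$. If each $d_j$ divides $d$, then \eqref{SWbound} still holds. In the
proof of Theorem \ref{general}, take $B$ to be the integer part of
$rd^iL/(s-\Del d^i)$, and raise the coefficients of $F_j(\bfx)$ to the power
$d/d_j$. They become forms of one degree $d$, and \eqref{count} is replaced by
$d^i(rL+\Del(B+1))<s(B+1)$. In particular, one may always take for $d$ a common
multiple of the degrees.

The last sentence of \cite[Theorem 3.1]{SW}, read literally, asserts
\eqref{SWbound} for such forms assuming only that $d_j\le d$. We do not prove
this when $k$ is not $C_i^*$ and some $d_j$ fails to divide $d$. In \cite{SW} it
is deduced from the statement that $r$ forms of degree {\it at most} $d$ in
$n>rd^i$ variables over a $C_i$-field have a non-trivial common zero, which is
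attributed to Nagata. However, Nagata's theorem on forms over $C_i$-fields
concerns forms of {\it equal} degree. See \cite{Nag1957}, and also
\cite[\S1.1.4]{Wit2010}, where the problem for unequal degrees, with the
condition $n>\sum_jd_j^i$, is recorded as open.

This statement about equations cannot be bypassed. Given $g_1,\ldots,g_r$ of
degree at most $d$ in $n>rd^i$ variables over $k$, take $a$ disjoint blocks
$\bfx_0,\ldots,\bfx_{a-1}$ of $n$ variables, and put
$$F_j=\sum_{l=0}^{a-1}t^lg_j(\bfx_l),\qquad s=an,\qquad H=\gam^{a-1},\qquad\eps=1.$$
As $a\to\infty$, the bound in \eqref{SWbound} tends to $\gam^{rd^i/n}<\gam$. For
large $a$, a solution obeying that bound therefore lies in $k^s$, and any
non-zero block of it is a common zero of the $g_j$. So the remaining case is
equivalent to the unequal-degree statement for equations. The same construction
shows that any proof of \cite[Theorem 3.1]{SW} for $C_i^*$-fields must also
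establish Nagata's theorem, which is why we have directed the simplification at
that step.

\end{document}
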